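# Continuous Closing of the Spin Gap in the Symmetric Kondo Lattice Model in Two and Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Kondo insulating phase of the symmetric Kondo lattice model can end only at a point where the spin gap closes continuously and a nonlinear antiferromagnetic susceptibility diverges. The strong-coupling series converge for $|t|/J<1/(4d)$, and their sums remain analytic up to the first coupling $t_c$ at which the spin gap vanishes. If $t_c$ is finite, the gap is at most of order $|t-t_c|^{2/(d+3)-\epsilon}$, and the susceptibility of order four (square lattice) or six (simple-cubic lattice) diverges at least as a power of $t_c-t$. The proof rests on a Lee–Yang theorem that allows complex hopping amplitudes. The finiteness of $t_c$, known numerically for $d=2,3$, is not proved here.

PACS numbers: 75.30.Mb, 75.30.Kz, 71.10.Fd

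---

In a heavy-fermion compound, the exchange between local moments and conduction electrons has two opposing effects. It screens each moment, and it couples different moments through the Ruderman-Kittel-Kasuya-Yosida interaction [1]. The simplest setting for this competition is the symmetric Kondo lattice model (KLM), a nonmagnetic insulator at strong coupling. Shi, Singh, Gelfand and Wang [2] expanded its ground-state properties in the ratio of hopping to exchange. Their series for the antiferromagnetic (AF) susceptibilities suggested a continuous transition near $t/J=0.7$ on the square lattice and $0.5$ on the simple-cubic lattice. Longer series gave $0.68\pm0.02$ and $0.46\pm0.01$ [3], and quantum Monte Carlo (QMC) on the square lattice found the spin gap closing at $J/t\approx1.45$ [4].

None of these calculations can exclude a weak first-order transition at which the gap drops to zero from a nonzero value. A series, in particular, is blind to a level crossing. Rigorous work has shown that the finite-volume ground state is a singlet [5] and that the charge gap exceeds the spin gap [6], and general perturbation theory applies at small $t/J$ [7]. To our knowledge nothing has been proved about how the insulator ends.

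In this paper we exclude a jump of the gap, and we show that the strong-coupling series determine where the gap closes. We set $J=1$, so that

$$
H=-t\sum_{\langle xy\rangle\sigma}\left(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.}\right)+\sum_x\mathbf S_x\cdot\mathbf s_x .\tag{1}
$$

Here $\mathbf S_x$ is a spin-half local moment and $\mathbf s_x$ is the conduction electron spin. The lattice $\Lambda$ is a $d$-dimensional torus of even side $L\ge4$, and $D=d+1$. All electron numbers are allowed, at zero chemical potential.

Let $\Delta_L$ be the difference between the two lowest eigenvalues of $H$, counted with multiplicity. Let the spin gap $\Delta^s_L$ be the difference between the lowest half-filled energies with total $S^z=1$ and $S^z=0$. Write $\Delta(t)$ and $\Delta^s(t)$ for their lower limits as $L\to\infty$, and define

$$
t_c=\inf\{t>0:\Delta^s(t)=0\}.
$$

The order parameter is $M=\sum_xM_x$, with $M_x=(-1)^x(s^z_x-S^z_x)$. If $e(t,h)$ is the ground-state energy per site of $H-hM$ in the thermodynamic limit, the AF susceptibility of even order $k$ is

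$$
\chi_k(t)=(-1)^{k/2}\,\partial_h^ke(t,0).
$$

The linear susceptibilities $\chi_c$ and $\chi_l$ of Ref. [2] refer to a staggered field on the conduction electrons or the local moments alone. We also use the imaginary-time correlation $C(x,\tau)=\langle M_x(\tau)M_0(0)\rangle$ and its moments

$$
\mathcal M_p=\sum_x\int_{-\beta/2}^{\beta/2}(1+|x|+|\tau|)^p\,C(x,\tau)\,d\tau .
$$

The inverse temperature $\beta$ runs over the integers. By $\mathcal M_p(t)$ we mean the upper limit as $\beta\to\infty$ and then $L\to\infty$. Positive constants $c,K$ may depend on $d$, on the exponents involved and on an upper bound for $|t|$, but never on $L$ or $\beta$.

**Theorem 1.** *For every $d\ge1$:*

*(a) $\Delta(t)\ge\frac14-d|t|$, and $t_c\ge1/(4d)$. The series in $t$ for $e(t,0)$, $\chi_c$, $\chi_l$ and every $\chi_k$ converge for $|t|<1/(4d)$.*

*(b) For $0\le t<t_c$ these functions are analytic and $\Delta(t)>0$.*

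*(c) Suppose $t_c<\infty$. Let $\epsilon>0$ be small, $p>D$, and $k>D$ even. Then, for $t$ near $t_c$,*

$$
\Delta^s(t)\le K|t-t_c|^{\frac2{d+3}-\epsilon},\qquad \mathcal M_p(t)\ge c\,|t-t_c|^{-2},
$$

$$
\chi_k(t)\ge c\,(t_c-t)^{-(k-D)+\epsilon}\quad(t<t_c).
$$

The theorem follows from a comparison of the gaps with a quantity that cannot change quickly. Let $\lambda_{L\beta}(t)$ be the smallest modulus of a zero of $h\mapsto\mathrm{Tr}\,e^{-\beta(H-hM)}$. Put $\lambda_L=\liminf_\beta\lambda_{L\beta}$ and $\lambda=\liminf_L\lambda_L$.

**Theorem 2.** *For all real $t,t'$ and every small $\epsilon>0$,*

$$
|\lambda(t)-\lambda(t')|\le4d\,|t-t'|,\qquad \tfrac12\lambda\le\Delta\le\Delta^s\le K\lambda^{\frac2{d+3}-\epsilon}.
$$

The method builds on the Lee–Yang theorem [8]. The closest earlier work is that of Rayudu, Misawa, Zhao and Takahashi [9], who proved such a theorem for a class of fermion models including the bipartite Hubbard model. Lemma 1 adapts their use of an indefinite quadratic form and of nilpotent generators. Related stability arguments appear in the proof of Néel order for the strongly coupled Hubbard model [10].

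That a zero-free region gives a gap is a classical idea [11], recently applied to quantum systems in a nonzero field [9,12]. For Ising ferromagnets the first zero has been related to analyticity and to the mass gap [13]. Our main steps are the bound on the motion of the zeros with $t$, and the converse implication at zero field, from a spin gap to a zero-free disc. The latter combines the Helton–Vinnikov theorem [14] with a bisection modeled on spectral-gap estimates for Glauber dynamics [15].

We begin by representing each moment by an $f$ orbital. Let $P$ project onto the states with one $f$ electron on every site. For a one-particle matrix $\mathsf X$ write $\widehat{\mathsf X}=\sum_{ab}\psi_a^\dagger\mathsf X_{ab}\psi_b$, where $a,b$ run over all $c$ and $f$ spin orbitals. Let $\Gamma$ denote second quantization, so that

$$
\Gamma(e^{\mathsf X})=e^{\widehat{\mathsf X}},\qquad \mathrm{Tr}\,\Gamma(\mathsf B)=\det(1+\mathsf B).
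$$

The kinetic energy is $t\widehat{\mathsf T}$, with $\|\mathsf T\|=2d$. Define $\widehat{\mathsf V}=\sum_{x\sigma}(c^\dagger_{x\sigma}f_{x\sigma}+\text{h.c.})$. Let $\eta$ be diagonal, equal to $(-1)^x\sigma$ on $c$ orbitals and $-(-1)^x\sigma$ on $f$ orbitals, where $\sigma=\pm1$. Then $M=\frac12\widehat\eta$, and $\eta$ anticommutes with $\mathsf T$ and $\mathsf V$.

Call a Hermitian matrix $\mathsf A$ *admissible* if $\mathrm{Tr}\,\eta\mathsf A=0$, it has no $c$–$f$ elements, and it is diagonal on the $f$ orbitals. Given admissible matrices $\mathsf A_j(\tau)\ge0$ that are step functions of $\tau$ with rational jump times, define the time-ordered trace on the range of $P$,

$$
Z(u)=\mathrm{Tr}\;\mathcal T\exp\Big\{-\int_0^\beta\Big[H-\tfrac12\sum_ju_j\,\widehat{\eta\mathsf A_j}(\tau)\Big]d\tau\Big\}.
$$

A real polynomial is *stable* if it has no zero when all its variables have positive imaginary part. Let $\mathcal L$ be the class of locally uniform limits of stable polynomials with value 1 at the origin.

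**Lemma 1.** *For real $t$, the function $f(y)=Z(iy)/Z(0)$ belongs to $\mathcal L$.*

*Proof.* Call $\mathsf N=\eta|\phi\rangle\langle\phi|$ a null generator if $\langle\phi|\eta|\phi\rangle=0$. Then $\Gamma(1+u\mathsf N)=1+u\widehat{\mathsf N}$ and

$$
(1+u\mathsf N)^\dagger\eta\,(1+u\mathsf N)=\eta+2\,\mathrm{Re}\,u\;|\phi\rangle\langle\phi| .
$$

For real $a$, the matrices $e^{a\mathsf T}$ and $e^{a\mathsf V}$ preserve the form $\eta$. Let $\mathsf B$ be a product of such matrices and of factors $1+u\mathsf N$, each with its own variable.

If all $\mathrm{Re}\,u>0$, then $\mathsf B^\dagger\eta\mathsf B\ge\eta$. The inequality is strict for $e^{b\eta}\mathsf B$ with $b>0$, so that matrix cannot have the eigenvalue $-1$. Letting $b\to0$, Hurwitz's theorem shows that the polynomial $\mathrm{Tr}\,\Gamma(\mathsf B)$ either vanishes identically or has no zero with all $\mathrm{Re}\,u>0$. Taking $b<0$ gives the same alternative for all $\mathrm{Re}\,u<0$. These alternatives survive differentiation, setting a variable to zero, identifying variables and rescaling them by positive constants [16].

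Those operations allow us to insert $P$. At a site $x$, let $\mathsf N_\pm$ be the null generators built from the $f$ orbitals $(|{\uparrow}\rangle\pm|{\downarrow}\rangle)/\sqrt2$. Up to a common sign, $\widehat{\mathsf N}_\pm$ are the raising and lowering operators of the $f$ spin along the first axis. Therefore

$$
\partial_u\partial_{u'}(1+u\widehat{\mathsf N}_+)(1+u'\widehat{\mathsf N}_-)(1+u\widehat{\mathsf N}_+)\Big|_{u=u'=0}=\widehat{\mathsf N}_+\widehat{\mathsf N}_-+\widehat{\mathsf N}_-\widehat{\mathsf N}_+ ,
$$

which is the projector onto one $f$ electron at $x$.

To obtain the exchange, note that odd powers of $\widehat{\mathsf V}$ vanish between two factors $P$, while $P\widehat{\mathsf V}^2P=P\sum_x(1-4\,\mathbf S_x\cdot\mathbf s_x)$. For a time step $\theta$ and $a^2=\theta/2$,

$$
e^{-\theta|\Lambda|/4}\,P\,\Gamma(e^{a\mathsf V})\,P=P\Big(1-\theta\sum_x\mathbf S_x\cdot\mathbf s_x\Big)+O(\theta^2).\tag{2}
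$$

To obtain the sources, choose an orthonormal basis $e_l$ in which the traceless Hermitian matrix $\mathsf A_j^{1/2}\eta\mathsf A_j^{1/2}$ has zero diagonal. A discrete Fourier transform of its eigenbasis will do. The vectors $\mathsf A_j^{1/2}e_l$ then express $\eta\mathsf A_j$ as a sum of null generators $\mathsf N_{jl}$.

Take as one time step the operator (2) multiplied by $\Gamma(e^{-\theta t\mathsf T})\prod_{jl}(1+\frac12\theta u_j\widehat{\mathsf N}_{jl})$. The trace of the product of all steps is a polynomial $Z_\theta(u)$. By the Trotter formula it converges locally uniformly to $Z(u)$, so $Z_\theta(0)\ne0$ for small $\theta$. Hence $Z_\theta(iy)/Z_\theta(0)$ has no zero when all $\mathrm{Im}\,y_j$ have the same strict sign.

On every line $y=zv$ with positive $v_j$, this polynomial has only real zeros and equals 1 at $z=0$. Its homogeneous parts are thus real on the positive orthant, and its coefficients are real. ∎

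Next we collect the properties of $\mathcal L$ that we need. For $f\in\mathcal L$ and a set $Q$ of its variables, let $1_Q$ be the indicator of $Q$. Let $\nu(Q)$ be the reciprocal of the smallest modulus of a zero of $y\mapsto f(y1_Q)$, or zero if there is none. For disjoint sets put

$$
C(A,B)=-\sum_{X\in A,\,Y\in B}\partial_X\partial_Y\ln f(0).
$$

**Lemma 2.** *Let $A$ and $B$ be disjoint.*

*(i) $f(y1_A+y'1_B)\ne0$ for complex $y,y'$ with $|y|,|y'|<1/\nu(A\cup B)$.*

*(ii) $C(A,B)\ge0$, and $\nu(A\cup B)\le\max\{\nu(A),\nu(B)\}+C(A,B)^{1/2}$.*

*(iii) If $S_1,\dots,S_m$ are disjoint subsets of $Q$ and $m\ge4$, then $\max_j\nu(Q\setminus S_j)\ge(1-3/m)\,\nu(Q)$.*

*(iv) For even $k$, $\nu(A)^k$ is at most the coefficient of $y^{k-1}$ in $-\sum_{X\in A}(\partial_X\ln f)(y,\dots,y)$.*

*Proof.* By Hurwitz's theorem $\nu$ is continuous under locally uniform limits and (i) passes to such limits. We may therefore assume that $f$ is a polynomial.

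The Helton–Vinnikov theorem [14] states that a stable polynomial in two variables equals $\pm\det(\mathsf E_0+y\mathsf E_1+y'\mathsf E_2)$, with real symmetric matrices and $\mathsf E_1,\mathsf E_2\ge0$. Let $G$ be the symmetric block matrix with blocks $-\mathsf E_i^{1/2}\mathsf E_0^{-1}\mathsf E_j^{1/2}$, $i,j=1,2$. Then

$$
f(y1_A+y'1_B)=\det\left[1-G\,(y\Pi_A+y'\Pi_B)\right],
$$

where $\Pi_A$ and $\Pi_B$ project onto the two blocks. Consequently

$$
\nu(A\cup B)=\|G\|,\quad \nu(A)=\|G_{AA}\|,\quad \nu(B)=\|G_{BB}\|,\quad C(A,B)=\mathrm{Tr}\,G_{AB}G_{BA}\ge\|G_{AB}\|^2 .
$$

This proves (i) and (ii).

For (iv), take $B$ to be the complement of $A$. The coefficient in question is $\mathrm{Tr}\,\Pi_AG^k$. If $\phi$ is a unit eigenvector of $G_{AA}$ with eigenvalue of largest modulus, Jensen's inequality gives

$$
\nu(A)^k=\langle\phi,G\phi\rangle^k\le\langle\phi,G^k\phi\rangle\le\mathrm{Tr}\,\Pi_AG^k .
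$$

For (iii), we may assume $\nu(Q)>0$. Let $1/\gamma$ be a zero of $f(y1_Q)$ of smallest modulus, with multiplicity $n$. For $B\subset Q$ and $A=Q\setminus B$, the residue of $\sum_{X\in B}(\partial_X\ln f)(y1_Q)$ at this zero is $\mathrm{Tr}\,\mathcal E\Pi_B$. Here $\mathcal E$ is the rank-$n$ eigenprojection of $G$ for $\gamma$.

These residues are nonnegative and additive in $B$, and they equal $n$ for $B=Q$. For some $B=S_j$ the residue is therefore at most $n/m$. So $G$ has a unit eigenvector $\psi$ for $\gamma$ with $\|\Pi_B\psi\|^2\le1/m$. Finally,

$$
\langle\Pi_A\psi,G\Pi_A\psi\rangle=\gamma\left(1-2\|\Pi_B\psi\|^2\right)+\langle\Pi_B\psi,G\Pi_B\psi\rangle
$$

has modulus at least $(1-3/m)|\gamma|$. ∎

Applying Lemma 2(ii) to fields on two short time intervals shows that $C(x,\tau)\ge0$.

We can now follow the zeros as the hopping changes. For $0\le\kappa\le1$ let $\mathsf W_\kappa$ equal 1 on the $c$ orbitals and $\kappa$ on the $f$ orbitals. It describes a field $h$ coupled to $\sum_x(-1)^x(s_x^z-\kappa S_x^z)$. Let $\lambda^\kappa_{L\beta}$ be the smallest modulus of a zero in this field. Lemma 2(i), applied to $\mathsf W_\kappa$ and $1-\mathsf W_\kappa$, gives $\lambda^\kappa_{L\beta}\ge\lambda_{L\beta}$.

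Let $\mathsf K$ be admissible, with $-\mathsf W_\kappa\le\mathsf K\le\mathsf W_\kappa$. Use Lemma 1 at a real hopping $t_0$, with $\mathsf A_\pm=(\mathsf W_\kappa\pm\mathsf K)/2$ and $u_\pm=h\pm iq$. By Lemma 2(i), for complex $h$ and $q$,

$$
\mathrm{Tr}\,\exp\Big\{-\beta\Big[H(t_0)-\tfrac h2\,\widehat{\eta\mathsf W_\kappa}-\tfrac{iq}2\,\widehat{\eta\mathsf K}\Big]\Big\}\ne0
\quad\text{if}\quad |h|+|q|<\lambda^\kappa_{L\beta}(t_0).\tag{3}
$$

The matrix $\mathsf K=i\eta\mathsf T/(2d)$ is allowed, and $q=4d(t-t_0)$ changes the hopping from $t_0$ to $t$. The partition function therefore has no zero in the complex domain

$$
|h|+4d\,|t-t_0|<\lambda^\kappa_{L\beta}(t_0).\tag{4}
$$

For real $t$ and $\kappa=1$ this says that $\lambda_{L\beta}$ is Lipschitz with constant $4d$. The same then holds for $\lambda$, which is the first assertion of Theorem 2.

In the strong-coupling limit the sites decouple. At $t=0$ and $h=iy$, each contributes the factor

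$$
2e^{\beta/4}\cosh\Big(\tfrac\beta2\sqrt{1-(1+\kappa)^2y^2}\Big)+2e^{-\beta/4}\cos\tfrac{\beta(1-\kappa)y}2+4\cos\tfrac{\beta\kappa y}2 .
$$

This is positive for $\beta\ge4$ and real $|y|\le1/(1+\kappa)$. All zeros are imaginary by Lemma 1, so

$$
\lambda^\kappa_{L\beta}(0)\ge\frac1{1+\kappa}.\tag{5}
$$

For real $y$ and $t$, apply (3) with $t_0=h=0$ and

$$
q=|y|+4d|t|,\qquad \kappa=|y|/q,\qquad \mathsf K=(y+2it\,\eta\mathsf T)/q .
$$

The resulting Hamiltonian is $H(t)-iyM$, and the condition $q<1/(1+\kappa)$ reads $2|y|+4d|t|<1$. Hence

$$
\lambda(t)\ge\tfrac12-2d|t|.\tag{6}
$$

The next lemma turns a zero-free disc into an energy gap.

**Lemma 3.** *$\Delta_L\ge\lambda_L/2$.*

*Proof.* Fix $0<r<\lambda_L$, and let $\Omega$ be the plane with the slits $\{iy:|y|\ge r\}$ removed. For large $\beta$ the partition function $Z_\beta(h)$ has no zero in the simply connected domain $\Omega$. The real part of $\beta^{-1}\ln Z_\beta$ is locally bounded above, uniformly in $\beta$, and this function converges for real $h$. By Vitali's theorem it converges on $\Omega$ to an analytic function $F$.

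The identity $\det(H-hM+F)=0$ holds for real $h$, and hence on $\Omega$. Also $e^{\mathrm{Re}F}$ is the spectral radius of $e^{-(H-hM)}$, since that radius equals $\limsup|Z_\beta|^{1/\beta}$. Thus $-F$ is an eigenvalue of smallest real part.

Let $g(h)\ge0$ be the difference between the two smallest real parts of the eigenvalues of $H-hM$. It is the smallest real part of a root of

$$
z^{-1}\det\left(z-H+hM-F(h)\right),
$$

a monic polynomial in $z$ with analytic coefficients. The logarithm of the spectral radius of an analytic matrix function is subharmonic [17]. Applied to the exponential of minus the companion matrix, this shows that $g$ is superharmonic on $\Omega$.

The extreme eigenvalues $\pm|\Lambda|$ of $M$ are simple and lie at distance $\frac12$ from the rest. Since $hM$ is normal, adding $H$ moves its eigenvalues by at most $\|H\|$. Therefore $g\ge\frac12|\mathrm{Re}\,h|-2\|H\|$.

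Compare $g$ with $v=\frac12\mathrm{Re}\sqrt{h^2+r^2}$. This function is harmonic on $\Omega$, vanishes on the slits, and is at most $\frac12(|\mathrm{Re}\,h|+r)$. So $g-v$ is superharmonic and bounded below, with nonnegative lower limits at every finite boundary point. The extended minimum principle [17] permits the single exceptional point at infinity and gives $g\ge v$. At $h=0$ this is $\Delta_L\ge r/2$. ∎

For the converse we must bound the first zero using only zero-field correlations. In the next lemma $\chi_k$ is the susceptibility at finite $L$ and $\beta$, defined from the free energy per site.

**Lemma 4.** *For even $k$, $p>D$ and $R\ge2$,*

$$
\frac1{\lambda_{L\beta}}\le K\left[(R^D\chi_k)^{1/k}+(\ln R)^p\,R^{-(p-D)/2}\,\mathcal M_p^{1/2}\right].
$$

*Proof.* Divide space-time into cells, each consisting of one site and one unit time interval. They form a $D$-dimensional discrete torus. Couple a separate field to $M_x$ in each cell. Lemma 1 gives a function $f\in\mathcal L$ for which $\nu(\text{all cells})=1/\lambda_{L\beta}$.

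Spin reversal makes $f$ even, and $f$ is then translation invariant. Lemma 2(iv) thus gives

$$
\nu(Q)^k\le|Q|\,\chi_k .\tag{7}
$$

Let $\nu_j$ be the largest $\nu(Q)$ among product sets $Q=Q_1\times\dots\times Q_D$ with all $|Q_i|\le2^j$. The factors are arbitrary subsets of the coordinate circles. For $j>10$ put

$$
m=j^2,\qquad w=\left\lfloor 2^j/(4j^2)\right\rfloor\ge2^j/(8j^2).
$$

Suppose $n=|Q_i|>2^{j-1}$, and number the elements of $Q_i$ cyclically from $0$ to $n-1$. For $l=0,\dots,m-1$, let $S_l$ consist of the cells of $Q$ whose $i$th coordinate has its number in

$$
[\,lw,(l+1)w\,)\quad\text{or}\quad\lfloor n/2\rfloor+[\,lw,(l+1)w\,).
$$

These sets are disjoint, because $mw\le2^{j-2}\le\lfloor n/2\rfloor$. Removing any one of them splits $Q$ into two product sets $A$ and $B$. Each has at most $2^{j-1}$ elements in direction $i$, and they are at distance at least $w$ on the torus. Since $C(x,\tau)\ge0$,

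$$
C(A,B)\le2^{jD}w^{-p}\mathcal M_p .
$$

Choose $l$ by Lemma 2(iii), and then apply Lemma 2(ii). After at most $D$ such bisections,

$$
\nu_j\le(1-3/j^2)^{-D}\left[\nu_{j-1}+Kj^p\,2^{-j(p-D)/2}\mathcal M_p^{1/2}\right].
$$

The product of the prefactors over $j>10$ is finite. Iterate from $j=\max\{10,\lceil\log_2R\rceil\}$, where (7) applies, until $2^j\ge\max\{L,\beta\}$. Summing the error terms gives the lemma. ∎

The last ingredient controls those correlations by the spin gap.

**Lemma 5.** *We have $\Delta_L\le\Delta_L^s\le1$. If $\delta=\Delta^s_L>0$, then in the limit $\beta\to\infty$,*

$$
\chi_2\le K\delta^{-2},\qquad \mathcal M_p\le K\delta^{-p-D}.
$$

*Proof.* We first locate the ground state by a form of Lieb's spin-reflection argument [5,6]. In the Trotter product of Lemma 1, without sources, write each on-site projector as the average of $\zeta^{\,1+n_{f\uparrow}+n_{f\downarrow}}$ over $\zeta=\pm1$.

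For fixed signs, both spin species evolve with the same real matrix $\mathsf B$ of size $n=2|\Lambda|$. This matrix preserves the restriction of $\eta$ to one species, and $\det\mathsf B=\prod\zeta$. Let $e_N$ be the $N$th elementary symmetric function of its eigenvalues. Since $\mathsf B^{-1}$ is similar to $\mathsf B^T$, we have $(\det\mathsf B)\,e_N=e_{n-N}$.

The trace at fixed total numbers $N_\uparrow,N_\downarrow$ of $c$ and $f$ electrons is therefore a fixed positive multiple of the average of $e_{N_\uparrow}e_{n-N_\downarrow}$. The Schwarz inequality, followed by $\theta\to0$ and $\beta\to\infty$, gives for the lowest energies

$$
2E(N_\uparrow,N_\downarrow)\ge E(N_\uparrow,n-N_\uparrow)+E(n-N_\downarrow,N_\downarrow).
$$

Both sectors on the right are half filled. The ground energy is thus attained at half filling, so $\Delta_L\le\Delta^s_L$. If $\delta>0$, every ground state is a half-filled singlet. In that case $S^z_x$ and $M_x$ map ground states into half-filled triplets, whose excitation energy is at least $\delta$.

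Let $\langle\cdot\rangle$ now be the normalized trace on the ground space. Using $S_0^z$ to make a trial state gives $\delta\le2\langle[S_0^z,[H,S_0^z]]\rangle\le1$.

The operators $M_x$ have no matrix elements within the ground space. At fixed $L$ the thermal correlations on $|\tau|\le\beta/2$ are therefore dominated by a decaying exponential independent of $\beta$. Their moments converge to those of

$$
C(x,\tau)=\int_{[\delta,\infty)} e^{-\omega|\tau|}\,d\mu_x(\omega).
$$

The measures $\mu_x$ are real, and $\mu=\sum_x\mu_x$ is positive. Hence

$$
\chi_2=2\int\frac{d\mu}\omega\le\frac2{\delta^2}\int\omega\,d\mu=\frac{\langle[M,[H,M]]\rangle}{\delta^2|\Lambda|}\le K\delta^{-2}.
$$

Similarly, $\sum_x\int|\tau|^pC\,d\tau\le K\delta^{-p}\chi_2\le K\delta^{-p-D}$.

For the spatial moment we use the standard clustering argument [18]. Fix a smooth function $\varphi$ with $\varphi(\omega)=1/\omega$ for $\omega\ge1$ and $\varphi(\omega)=0$ for $\omega\le0$. Write $\varphi(\omega)=\int\tilde\varphi(r)e^{-ir\omega}dr$. All derivatives of $\varphi$ are square integrable, so $|\tilde\varphi|$ has finite moments of every order. Then

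$$
\int\frac{d\mu_x}\omega=\frac1\delta\int\tilde\varphi(r)\,\big\langle[e^{iHr/\delta}M_xe^{-iHr/\delta},M_0]\big\rangle\,dr .
$$

The Lieb–Robinson bound [18] states that

$$
\|[e^{iHr}M_xe^{-iHr},M_0]\|\le K\min\{1,e^{K|r|-|x|}\}.
$$

Its sum over $x$ with weight $(1+|x|)^p$ is at most $K(1+|r|)^{p+d}$. This gives $\sum_x(1+|x|)^p\int C\,d\tau\le K\delta^{-p-d-1}$. Since $C\ge0$, the spatial and temporal estimates together bound $\mathcal M_p$. ∎

*Proof of Theorem 2.* Only the last inequality remains, and we may assume $\delta=\Delta_L^s>0$. In Lemma 4 take $R=2\delta^{-1-\epsilon}$, choose $p$ with $\epsilon p>(2+\epsilon)D$, and let $\beta\to\infty$. By Lemma 5 the second term is at most

$$
K(\ln R)^p\,\delta^{[\epsilon p-(2+\epsilon)D]/2},
$$

which is bounded for $\delta\le1$. Therefore

$$
\lambda_L^{-k}\le K\left[\delta^{-(1+\epsilon)D}\chi_k+1\right].\tag{8}
$$

For $k=2$, Lemma 5 gives $\lambda_L^{-2}\le K\delta^{-(d+3)-\epsilon D}$. Let $L\to\infty$ and rename $\epsilon$. ∎

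*Proof of Theorem 1.* The gap bound in (a) follows from (6) and Theorem 2. That theorem also shows that $\lambda$, $\Delta$ and $\Delta^s$ vanish at the same couplings. Hence $t_c\ge1/(4d)$, and $\Delta>0$ on $[0,t_c)$.

On the zero-free domain (4), the real part of $(\beta|\Lambda|)^{-1}\ln Z$ is uniformly bounded above. For real $t$ and $h$ this function converges, as $\beta\to\infty$ and then $L\to\infty$, to minus the energy per site. By Vitali's theorem it converges with all derivatives to an analytic function on

$$
|h|+4d|t-t_0|<\lambda(t_0).
$$

For $t_0=0$, Eq. (5) allows the radius $1/(1+\kappa)$ instead.

The $k$th derivative at $h=0$ is a polynomial of degree $k$ in $\kappa$. Its coefficients are the mixed conduction and local-moment susceptibilities, and they are determined by any $k+1$ distinct values of $\kappa$. Taking these values arbitrarily small proves the convergence statement in (a). The same argument at $0<t_0<t_c$ proves (b).

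If $t_c<\infty$, continuity gives $\lambda(t_c)=0$, and so

$$
\lambda(t)\le4d\,|t-t_c|.\tag{9}
$$

The bound on $\Delta^s$ now follows from Theorem 2. Lemma 4 with $k=R=2$, together with $\chi_2=\mathcal M_0\le\mathcal M_p$, gives $\mathcal M_p\ge c\lambda^{-2}$. With (9) this is the second bound.

Finally let $t<t_c$. Insert $\delta\ge\lambda_L/2$ in (8), and let $L\to\infty$ along a sequence with $\lambda_L\to\lambda$. The finite-volume susceptibilities converge by the argument above, so

$$
\chi_k\ge c\,\lambda^{(1+\epsilon)D-k}-\lambda^{(1+\epsilon)D}.
$$

For $k>D$ and small $\epsilon$, Eq. (9) completes the proof. ∎

We now read off the consequences in each dimension. In $d=1$ the insulator is believed to extend to all couplings [19]. The energy series tabulated in Ref. [2] converges at least for $t/J<1/4$.

On the square lattice, where series and QMC agree on a finite $t_c$, the spin gap vanishes at least as fast as $|t-t_c|^{2/5-\epsilon}$. The susceptibility $\chi_4$ grows at least as $(t_c-t)^{-1+\epsilon}$. It is analytic on $[0,t_c)$, so $t_c$ is exactly the first singularity on the positive axis of the analytically continued strong-coupling series for $\chi_4$. No transition of the gapped ground state can precede it unnoticed.

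On the simple-cubic lattice the gap exponent is at least $1/3$, and $\chi_6$ plays the role of $\chi_4$. Table I collects these bounds. In both cases the divergence of $\mathcal M_p$ excludes a bounded correlation length in space and imaginary time. Scaling for the classical Heisenberg universality class would give $\Delta^s\sim\lambda^{0.403}$ in $d=2$, and $\lambda^{1/3}$ up to logarithms in $d=3$. If that scaling holds, the exponent in Theorem 2 can be improved little or not at all.

To conclude, the spin gap of the symmetric KLM cannot jump to zero. The ground-state energy and AF susceptibilities are analytic throughout the Kondo insulator, and any finite end point of that phase is marked by a vanishing gap and a power-law divergence. This proves a form of the continuity inferred in Ref. [2].

Three parts of the numerical picture are not proved here. The first is that $t_c$ is finite for $d\ge2$, with AF order beyond it. The second is that the slope of the energy and the order parameter are continuous at $t_c$. The third is that the *linear* susceptibility diverges. This last statement cannot follow from the Lee–Yang property alone, because free fermions with a Dirac point in $d\ge2$ have $\lambda=0$ and finite $\chi_2$. Proving it will require some control of the charge excitations at the transition.

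**References**

[1] S. Doniach, Physica B **91**, 231 (1977).

[2] Z.-P. Shi, R. R. P. Singh, M. P. Gelfand and Z. Wang, Phys. Rev. B **51**, 15630 (1995); arXiv:cond-mat/9504020.

[3] W. Zheng and J. Oitmaa, Phys. Rev. B **67**, 214406 (2003); arXiv:cond-mat/0209305.

[4] F. F. Assaad, Phys. Rev. Lett. **83**, 796 (1999); S. Capponi and F. F. Assaad, Phys. Rev. B **63**, 155114 (2001).

[5] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989); T. Yanagisawa and Y. Shimoi, Phys. Rev. Lett. **74**, 4939 (1995); H. Tsunetsugu, Phys. Rev. B **55**, 3042 (1997).

[6] G.-S. Tian, Phys. Rev. B **58**, 7612 (1998).

[7] N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[8] T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952); T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[9] C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, arXiv:2609.23942.

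[10] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[11] O. Penrose and J. L. Lebowitz, Commun. Math. Phys. **39**, 165 (1974); F. Guerra, L. Rosen and B. Simon, Commun. Math. Phys. **41**, 19 (1975).

[12] C. Rayudu and J. Takahashi, arXiv:2607.10765; S. Bravyi, D. Gosset, Y. Liu and B. Wong, arXiv:2607.14401.

[13] J. Jiang and C. M. Newman, arXiv:2210.03602; N. Borgnia, J.-H. Chung and J. Shapiro, arXiv:2609.25348.

[14] J. W. Helton and V. Vinnikov, Commun. Pure Appl. Math. **60**, 654 (2007). The form used here is in J. Borcea and P. Brändén, Proc. London Math. Soc. **101**, 73 (2010).

[15] L. Bertini, N. Cancrini and F. Cesi, Ann. Inst. H. Poincaré Probab. Statist. **38**, 91 (2002).

[16] D. G. Wagner, Bull. Amer. Math. Soc. **48**, 53 (2011).

[17] E. Vesentini, Boll. Un. Mat. Ital. **1**, 427 (1968); T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

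[18] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); B. Nachtergaele, R. Sims and A. Young, Contemp. Math. **717**, 93 (2018).

[19] H. Tsunetsugu, M. Sigrist and K. Ueda, Rev. Mod. Phys. **69**, 809 (1997).

**Table I.** Earlier numerical estimates and the bounds proved here. The last two rows apply when $t_c$ is finite.

| | Square lattice | Simple-cubic lattice |
|---|---|---|
| $(t/J)_c$, series [2] | $0.7$ | $0.5$ |
| $(t/J)_c$, series [3] | $0.68\pm0.02$ | $0.46\pm0.01$ |
| $(t/J)_c$, QMC [4] | $\approx0.69$ | none |
| Lower bound on $(t/J)_c$ and on the radius of convergence | $1/8$ | $1/12$ |
| Lower bound on the spin-gap exponent | $2/5$ | $1/3$ |
| Susceptibility that diverges, and lower bound on its exponent | $\chi_4$, $1$ | $\chi_6$, $2$ |
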